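\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\def\z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\U{{\bf U}}
\def\ee{\mathrm{e}}
\def\dd{\,\mathrm{d}}

\begin{document}

\centerline{\large\bf The threshold density in the planar Poisson sandpile}

\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \small

\noindent{\slshape\bfseries Summary.} We prove that the abelian sandpile on $\z^2$ with independent Poisson heights stabilises at density $2.05$ and explodes at density $2.2$. Its threshold density, previously known to lie in $[2,\,3)$, is thus within $0.075$ of the stationary density $17/8$. The same bounds hold for the fixed-energy sandpile on large tori.

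\bigskip

\noindent{\slshape\bfseries Keywords.} Abelian sandpile, threshold density, sandpile group, uniform spanning tree.

\bigskip

\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60K35, 82C20, 05C31.

}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The Poisson sandpile}

We consider the abelian sandpile of Bak, Tang and Wiesenfeld \cite{btw} and Dhar \cite{dhar} on the square lattice. A configuration is a function $\eta:\z^2\to\{0,1,2,\ldots\}$, giving the number of grains at each site. A site with at least four grains may topple, which sends one grain to each of its neighbours. A configuration is stable if all its values are at most $3$. Write
$$
\Delta f(x):=4f(x)-\sum_{y\sim x}f(y).
$$

For a finite set $V\subset\z^2$, topple sites of $V$ as long as possible. The number $u_V(x)$ of topplings at $x$ does not depend on their order, and is non-decreasing in $V$. We denote by $\eta^V$ the resulting stable configuration on $V$, that is, the restriction of $\eta-\Delta u_V$ to $V$. The limit $u:=\lim_{V\uparrow\z^2}u_V$ is either finite everywhere or infinite everywhere. In the first case we say that $\eta$ {\it stabilises}, and we put $\eta^\infty:=\eta-\Delta u$. In the second case we say that $\eta$ {\it explodes}. We refer to J\'arai \cite{jarai} for these basic facts.

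Let $\eta_\lambda(x)$, $x\in\z^2$, be independent Poisson random variables of mean $\lambda$. By ergodicity and monotonicity, there is a {\it threshold density} $\zeta_c$ such that, almost surely,
$$
\eta_\lambda\hbox{ stabilises if }\lambda<\zeta_c,
\qquad
\eta_\lambda\hbox{ explodes if }\lambda>\zeta_c .
$$
The problem of locating $\zeta_c$ goes back, in the mathematical literature, to Meester and Quant \cite{mq} and Fey and Redig \cite{fr}. To our knowledge, the best published bounds are the following.

\bigskip

\noindent{\bf Theorem A (\cite{fr,fmr,hjl}).} We have $2\le\zeta_c<3$.

\bigskip

The inequalities $2\le\zeta_c\le3$ come from criteria valid for all ergodic initial laws. The strict inequality $\zeta_c<3$ was asked for by Fey, Meester and Redig \cite{fmr}. It was proved by Hough, Jerison and Levine \cite{hjl}, with a gap that is not made explicit.

The prediction from physics is much more precise. The mean height of the stationary driven sandpile on $\z^2$ is $17/8$ (\cite{ppr,kw}), and a well-known explanation of self-organised criticality identifies this density with the threshold.

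\begin{conjecture}\label{c:density}
{\bf (Vespignani et al.\ \cite{vdmz}).} We have $\zeta_c=17/8$.
\end{conjecture}

Simulations by Fey, Levine and Wilson \cite{flw} give $\zeta_c\approx2.125288$, so the conjecture is now believed to be false, though very nearly true. No argument based on the density alone can explain this. Indeed, i.i.d.\ configurations with values in $\{2,4\}$ explode however close their mean is to $2$ (\cite{flp}), while those with values in $\{2,3\}$ are stable however close their mean is to $3$.

Here is our main result.

\begin{theorem}\label{t:main}
Almost surely, $\eta_{2.05}$ stabilises and $\eta_{2.2}$ explodes. In particular,
$$
\Big|\,\zeta_c-\frac{17}{8}\,\Big|\le\frac{3}{40}\, .
$$
\end{theorem}

The simulations are run on the torus $(\z/n\z)^2$, where no grain is ever lost and where stabilising means that the topplings come to an end. That the threshold of the torus converges to $\zeta_c$ is a further conjecture in \cite{flw}, so we treat the torus separately.

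\begin{theorem}\label{t:torus}
There exists $c>0$ such that for all sufficiently large $n$, on the torus $(\z/n\z)^2$,
$$
\p(\eta_{2.05}\hbox{ does not stabilise})+\p(\eta_{2.2}\hbox{ stabilises})\le\ee^{-cn^2}.
$$
\end{theorem}

We do not determine $\zeta_c$, and our bounds do not decide Conjecture \ref{c:density}; see Section \ref{s:final}.

\subsection{The mass of the recurrent representative}

Both theorems follow from one estimate in a box. From now on,
$$
V:=\{1,\ldots,n\}^2,\qquad N:=n^2 .
$$
Functions on $V$ are extended by $0$, and $\Delta_Vf$ is the restriction of $\Delta f$ to $V$. The matrix $\Delta_V$ is symmetric and invertible. Two elements of $\z^V$ are {\it equivalent} if they have the same image in the sandpile group $\Gamma:=\z^V/\Delta_V\z^V$. For a configuration $\sigma$ on $V$, let $|\sigma|:=\sum_{x\in V}\sigma(x)$.

A configuration $\rho$ on $V$ is {\it allowed} if every non-empty $F\subset V$ contains a site $x$ with $\rho(x)\ge\deg_F(x)$, where $\deg_F(x)$ is the number of neighbours of $x$ in $F$. It is {\it recurrent} if it is allowed and stable. Each equivalence class contains exactly one recurrent configuration (\cite{dhar,md}; see \cite{jarai}). For $\eta\in\z^V$, let $M(\eta)$ be the number of grains in the recurrent configuration equivalent to $\eta$. When $\eta_\lambda$ appears inside $M$ or $|\cdot|$, it is understood to be restricted to $V$.

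\begin{theorem}\label{t:box}
For all sufficiently large $n$ and all $b\in\z^V$,
\begin{align}
\p\{M(\eta_\lambda+b)\le2.0501\,N\}&\le\ee^{-N/20000},\qquad\lambda\ge2.05,\label{box-}\\
\p\{M(\eta_\lambda+b)\ge2.1999\,N\}&\le\ee^{-N/20000},\qquad\lambda\ge2.2.\label{box+}
\end{align}
\end{theorem}

The link with stabilisation is a standard comparison. If $\sigma$ is stable, $\rho$ is allowed, and both are equivalent to $\eta$, then
\begin{equation}\label{sandwich}
|\sigma|\le M(\eta)\le|\rho| .
\end{equation}
As a recurrent configuration can play either role, it is enough to check that $|\sigma|\le|\rho|$. Write $\rho=\sigma+\Delta_Vv$ with $v\in\z^V$. Suppose that $\min v<0$, and let $F$ be the set where the minimum is attained. For $x\in F$ we have $\Delta v(x)\le-(4-\deg_F(x))$, so $\rho(x)\le\deg_F(x)-1$. This is impossible since $\rho$ is allowed. Hence $v\ge0$, and
$$
|\rho|-|\sigma|=\sum_{x\in V}v(x)\,(4-\deg_V(x))\ge0 .
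$$

\subsection{About earlier work}

{\bf (a)} Levine \cite{levine} proved that on a fixed finite graph the threshold density converges to the stationary density when the initial height tends to $-\infty$, which gives the sandpile time to mix. On the torus, mixing requires of order $\log n$ grains per site (\cite{hjl}). At the densities considered here, the system is far from mixed in total variation.

{\bf (b)} The characters of $\Gamma$ are the toppling invariants of Dhar et al.\ \cite{drsv}. The proof of $\zeta_c<3$ in \cite{hjl} uses invariants of this kind one at a time. Sums over all characters are estimated in \cite{jlp,hjl} to bound the mixing time. We estimate such a sum at a bounded density, where it is exponentially large, and we need its growth rate explicitly.

{\bf (c)} Gaussian sums over lattices were applied to sandpiles by Jerison, Levine and Pike \cite{jlp}. Bounding these sums by Poisson summation and a triangular change of variables is a classical device (\cite{banaszczyk,gpv}). Our change of variables is the half-plane factorisation of Helson and Lowdenslager \cite{hl}.

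{\bf (d)} Merino's theorem \cite{merino} expresses the mass of a uniform recurrent configuration through the Tutte polynomial. We combine it with the activity expansions of Tutte \cite{tutte} and of Gessel and Sagan \cite{gs}, and with a bound of Mani \cite{mani} on the number of spanning forests. Apart from Mani's bound, which we quote, every numerical inequality in this paper can be checked on a pocket calculator.

\bigskip

Section \ref{s:outline} reduces Theorem \ref{t:box} to two propositions and describes their proofs, which are given in Sections \ref{s:second} and \ref{s:ld}. Theorems \ref{t:main} and \ref{t:torus} are deduced in Section \ref{s:proofs}. Section \ref{s:final} contains some open problems.

\section{Proof of Theorem \ref{t:box}: an outline}
\label{s:outline}

Let $\U$ be the uniform measure on $\Gamma$, which we identify with the set of recurrent configurations. Let $\mu$ be the law of the class of $\eta_\lambda+b$. The characters of $\Gamma$ are the maps $\sigma\mapsto\exp(2\pi\mathrm{i}\sum_x\xi(x)\sigma(x))$, where $\xi$ runs over
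$$
\Xi:=\{\xi\in(-\tfrac12,\tfrac12]^V:\ \Delta_V\xi\in\z^V\}.
$$
By Parseval's identity and the formula for the Poisson characteristic function,
$$
\#\Gamma\,\sum_{\sigma\in\Gamma}\mu(\sigma)^2
=S_n(\lambda):=\sum_{\xi\in\Xi}\exp\Big(-2\lambda\sum_{x\in V}[1-\cos(2\pi\xi(x))]\Big).
$$
The right-hand side does not depend on $b$, and is non-increasing in $\lambda$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\mu(B)^2\le S_n(\lambda)\,\U(B),\qquad B\subset\Gamma .
\end{equation}
Theorem \ref{t:box} follows at once from \eqref{cs} and the next two propositions.

\begin{proposition}\label{p:second}
For all sufficiently large $n$,
$$
S_n(2.05)\le\ee^{0.005\,N},\qquad S_n(2.2)\le\ee^{0.0028\,N}.
$$
\end{proposition}

\begin{proposition}\label{p:ld}
For all sufficiently large $n$,
$$
\U\{|\sigma|\le2.0501\,N\}\le\ee^{-0.0051\,N},\qquad
\U\{|\sigma|\ge2.1999\,N\}\le\ee^{-0.0029\,N}.
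$$
\end{proposition}

Let us explain informally why the rates in Proposition \ref{p:second} are so small. Put $\widehat\Delta(t):=4-2\cos t_1-2\cos t_2$. It is classical (see \cite{bp}) that $\#\Gamma=\det\Delta_V=\ee^{(h+o(1))N}$, where
\begin{equation}\label{h}
h:=\int_{[-\pi,\pi]^2}\log\widehat\Delta(t)\,\frac{\dd t}{(2\pi)^2}=1.1662436\ldots
\end{equation}
is $4/\pi$ times Catalan's constant. Replace $1-\cos\theta$ by $\theta^2/2$, and sum over the integers $\Delta\xi(x)$ one site at a time. Each site then costs a factor of about $1+2\exp(-4\pi^2\lambda\ee^{-2h})$, which is already very close to $1$ when $\lambda=2$. This replacement goes in the wrong direction, so in the proof we use a wider Gaussian together with two of its translates. Part of the loss is recovered by treating four consecutive sites together.

For Proposition \ref{p:ld}, we write $|\sigma|$, up to a constant, as the number of active edges of a uniform spanning tree. Activity is defined with respect to an ordering of the edges, on which its law does not depend. For both tails, the gain comes from choosing this ordering at random.

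\section{The second moment}
\label{s:second}

We prove Proposition \ref{p:second} in two steps.

\subsection{First step: Comparison with Gaussian weights}

Let $g(\theta):=\ee^{-1.6\,\theta^2}$.

\begin{lemma}\label{l:gauss}
Let $(\lambda,\theta_*,\varepsilon)$ be either $(2.05,\,2.125,\,\ee^{-6.375})$ or $(2.2,\,2.25,\,\ee^{-7.4})$. Then for $|\theta|\le\pi$,
$$
\ee^{-2\lambda(1-\cos\theta)}\le g(\theta)+\varepsilon\,g(\theta-\theta_*)+\varepsilon\,g(\theta+\theta_*).
$$
\end{lemma}

\noindent{\it Proof.} By symmetry, take $\theta\in[0,\pi]$. We drop the last term and divide by $g(\theta)$. It is then enough to show that
$$
D(\theta):=1.6\,\theta^2-2\lambda(1-\cos\theta)\le\log(1+\ee^{z}),
$$
where $z=6.8\,\theta-13.6$ in the first case and $z=7.2\,\theta-15.5$ in the second. For $\alpha\in[0,1]$, concavity of the logarithm gives
$$
\log(1+\ee^z)\ge\alpha z-\alpha\log\alpha-(1-\alpha)\log(1-\alpha).
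$$
So $\log(1+\ee^z)$ is at least $0$, and at least each of the following affine functions of $\theta$:
$$
A_1:=\frac z4+0.56,\qquad A_2:=\frac z2+0.69,\qquad A_3:=z .
$$
In each case we use four points $\theta_0<\theta_1<\theta_2<\theta_3=\pi$. In the table, $D$ is rounded up and the $A_i$ are rounded down.
$$
\begin{array}{c|cccc|cccc}
 &\multicolumn{4}{c|}{\lambda=2.05}&\multicolumn{4}{c}{\lambda=2.2}\\
\theta&1.7&1.95&2.2&\pi&1.9&2.1&2.35&\pi\\ \hline
D&-0.004&0.467&1.232&7.592&-0.046&0.435&1.345&6.992\\
A_1&0.05&0.475&&&0.105&0.465&&\\
A_2&&0.52&1.37&&&0.5&1.4&\\
A_3&&&1.36&7.762&&&1.42&7.119
\end{array}
$$

The function $D''(\theta)=3.2-2\lambda\cos\theta$ is increasing on $[0,\pi]$, negative at $0$ and positive at $\pi/2$. Thus $D$ is first concave and then convex. Since $D(0)=D'(0)=0$ and $D(\theta_0)<0$, we have $D\le0$ on $[0,\theta_0]$. For $i=1,2,3$, the function $D-A_i$ is convex on $[\theta_{i-1},\theta_i]$ and negative at both endpoints, hence negative on the whole interval.\qed

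\subsection{Second step: Summing row by row}

We write $\|\cdot\|$ for the $\ell^2$ norm. Let
$$
a(x):=4\int_{[-\pi,\pi]^2}\frac{1-\cos(t\cdot x)}{\widehat\Delta(t)}\,\frac{\dd t}{(2\pi)^2}
$$
be the potential kernel of simple random walk. We need the following values (Spitzer \cite{spitzer}, Section 15):
\begin{equation}\label{kernel}
\begin{gathered}
a(1,0)=1,\qquad a(1,1)=\frac4\pi,\qquad a(2,0)=4-\frac8\pi,\qquad a(2,1)=\frac8\pi-1,\\
a(3,0)=17-\frac{48}\pi,\qquad a(4,0)=80-\frac{736}{3\pi}.
\end{gathered}
\end{equation}
Put $\beta_j:=[a(j+1,0)-a(j-1,0)]/(2j)$, and
\begin{gather*}
\gamma_1:=\beta_1=0.72676\ldots,\qquad
\gamma_2:=\beta_2+\frac{\beta_1^2}2=0.44437\ldots,\\
\gamma_3:=\beta_3+\beta_1\beta_2+\frac{\beta_1^3}6=0.27074\ldots
\end{gather*}
Let $H:=\{(i,j)\in\z^2:\ j>0,\hbox{ or }j=0\hbox{ and }i>0\}$.

\begin{lemma}\label{l:filter}
For every $\delta>0$, there is a finitely supported function $\psi:\z^2\to\R$, vanishing outside $H\cup\{0\}$, such that $\psi(0)=1$, $|\psi(j,0)-\gamma_j|<\delta$ for $j=1,2,3$, and
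\begin{equation}\label{filter}
6.13\,\|\psi*\Delta f\|^2\le6.4\,\pi^2\,\|f\|^2,\qquad f\in\ell^2(\z^2).
\end{equation}
\end{lemma}

\noindent{\it Proof.} For $r\ge0$, let $\ell_r(x)$, $x\in\z^2$, be the Fourier coefficients of $\log(\widehat\Delta+r)$. They are real and even in $x$, and summable if $r>0$. By dominated convergence, $\ell_r(x)\to\ell_0(x)$ as $r\downarrow0$. We have $\ell_0(0)=h$. For $j\ge1$, integration by parts in $t_1$ gives
$$
\ell_0(j,0)=-\frac1j\int_{[-\pi,\pi]^2}\frac{2\sin t_1\,\sin(jt_1)}{\widehat\Delta(t)}\,\frac{\dd t}{(2\pi)^2}=-\frac{\beta_j}2 .
$$

For $r>0$, define $\psi_r:=\exp(-2\ell_r{\bf 1}_H)$, the exponential being taken in the convolution algebra $\ell^1(\z^2)$. Since $H+H\subset H$ and $0\notin H$, the function $\psi_r$ vanishes outside $H\cup\{0\}$, and $\psi_r(0)=1$. A sum of elements of $H$ lies on the horizontal axis only if all of them do. Therefore
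$$
\sum_{j\ge0}\psi_r(j,0)s^j=\exp\Big(-2\sum_{j\ge1}\ell_r(j,0)s^j\Big),
$$
which shows that $\psi_r(j,0)\to\gamma_j$ for $j=1,2,3$. Moreover, $H$ and $-H$ partition $\z^2\setminus\{0\}$, so
$$
|\widehat\psi_r|=\exp\big(\ell_r(0)-\log(\widehat\Delta+r)\big),
\qquad\hbox{whence}\qquad
|\widehat\psi_r|\,\widehat\Delta\le\ee^{\ell_r(0)} .
$$
Now $6.4\,\pi^2\,\ee^{-2h}=6.1304\ldots>6.13$. Take $r$ small, and let $\psi$ be the restriction of $\psi_r$ to a large box. Then $6.13\,|\widehat\psi|^2\widehat\Delta^2\le6.4\,\pi^2$ everywhere, and \eqref{filter} follows from Plancherel's theorem.\qed

\begin{lemma}\label{l:theta}
For all sufficiently large $n$ and all $\omega\in\R^V$,
$$
\sum_{\xi\in\Xi}\exp(-6.4\,\pi^2\,\|\xi-\omega\|^2)\le\ee^{0.00157\,N}.
$$
\end{lemma}

\noindent{\it Proof.} If $Q$ is a positive definite quadratic form on $\R^m$, then $\ee^{-Q}$ has a positive Fourier transform. So by Poisson summation,
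\begin{equation}\label{shift}
\sum_{k\in\z^m}\ee^{-Q(k+s)}\le\sum_{k\in\z^m}\ee^{-Q(k)},\qquad s\in\R^m .
\end{equation}
Let $w(s):=\ee^{-6.13\,s^2}$ and $\vartheta(s):=\sum_{k\in\z}w(k+s)$. In particular, $\vartheta(s)\le\vartheta(0)<1.005$.

\medskip

(1) We begin with four sites. For $k\in\z^4$, set
\begin{gather*}
y_1:=k_1,\qquad y_2:=k_2+\gamma_1k_1,\qquad y_3:=k_3+\gamma_1k_2+\gamma_2k_1,\\
y_4:=k_4+\gamma_1k_3+\gamma_2k_2+\gamma_3k_1,
\end{gather*}
and let
$$
K:=\sum_{k\in\z^4:\ k_1\ne0}w(y_1)w(y_2)w(y_3)w(y_4).
$$
When $k_1=1$, we split the sum of $w(y_2)w(y_3)w(y_4)$ into four parts. The terms with $(k_2,k_3)=(-1,0)$ contribute
$$
w(\gamma_1-1)\,w(\gamma_2-\gamma_1)\,\vartheta(\gamma_3-\gamma_2)<0.6328\times0.6134\times0.8468<0.3287 .
$$
Those with $(k_2,k_3)=(-1,1)$ contribute
$$
w(\gamma_1-1)\,w(1+\gamma_2-\gamma_1)\,\vartheta(\gamma_1-\gamma_2+\gamma_3)<0.6328\times0.0426\times0.4474<0.0121 .
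$$
Those with $k_2=0$ contribute at most
$$
w(\gamma_1)\,\vartheta(\gamma_2)\,\vartheta(0)<0.0393\times0.4488\times1.005<0.0178 .
$$
The remaining terms contribute at most
$$
\vartheta(0)^2\sum_{k\ne-1,0}w(k+\gamma_1)+w(\gamma_1-1)\,\vartheta(0)\sum_{k\ne0,1}w(k+\gamma_2-\gamma_1)<0.0001 .
$$
The case $k_1=-1$ is symmetric, and the terms with $|k_1|\ge2$ add less than $10^{-9}$ to $K$. Hence
\begin{equation}\label{K}
K<2\,\ee^{-6.13}\times0.3587+10^{-9}<0.00157 .
\end{equation}
The sum $K$ is continuous in $(\gamma_1,\gamma_2,\gamma_3)$. We can thus fix $\psi$ as in Lemma \ref{l:filter} so that $K<0.00157$ still holds when each $\gamma_j$ is replaced by $\psi(j,0)$. From now on, $K$ denotes this modified sum.

\medskip

(2) Next, we consider a row of $m$ sites. Let $\Theta_0:=1$ and
$$
\Theta_m:=\sum_{k\in\z^m}\ \prod_{i=1}^mw\Big(\sum_{j=0}^{i-1}\psi(j,0)\,k_{i-j}\Big).
$$
The linear map inside $w$ is triangular with unit diagonal. By \eqref{shift}, adding arbitrary constants to the arguments of $w$ cannot increase the sum.

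The terms with $k_1=0$ add up to $\Theta_{m-1}$, so $\Theta_m$ is non-decreasing in $m$. For $m\ge4$ and fixed $k_1,\ldots,k_4$, the sum over $k_5,\ldots,k_m$ of the last $m-4$ factors is a shifted copy of $\Theta_{m-4}$. Consequently,
$$
\Theta_m\le\Theta_{m-1}+K\,\Theta_{m-4}\le(1+K)\,\Theta_{m-1},\qquad m\ge4,
$$
and $\Theta_m\le\Theta_3\,\ee^{Km}$ for all $m$.

\medskip

(3) Finally, we treat the box. Let $R$ be an integer such that $\psi$ is supported in $[-R,R]^2$, and let $V':=\{R+1,\ldots,n-R\}^2$. An element $\xi\in\Xi$ is determined by $k:=\Delta_V\xi\in\{-4,\ldots,4\}^V$. By \eqref{filter},
$$
\exp(-6.4\,\pi^2\|\xi-\omega\|^2)\le\prod_{x\in V'}w\big((\psi*k)(x)-(\psi*\Delta\omega)(x)\big).
$$
Fix $k$ on $V\setminus V'$, which can be done in at most $9^{4Rn}$ ways, and let it take all integer values on $V'$. The factor indexed by $x$ involves $k$ only at $x$, at sites to the left of $x$ in the same row, and in lower rows. We sum over the rows of $V'$ from the top one down. By part (2), each row contributes at most $\Theta_n$, whatever the values of $k$ in the rows below. The sum in the lemma is therefore at most
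$$
9^{4Rn}\,\Theta_3^n\,\ee^{KN}.
$$
Since $K<0.00157$, the lemma follows.\qed

\bigskip

\noindent{\it Proof of Proposition \ref{p:second}.} Apply Lemma \ref{l:gauss} with $\theta=2\pi\xi(x)$ at each site, and expand the product. This gives
$$
S_n(\lambda)\le\sum_{\omega}\varepsilon^{\#\{x:\ \omega(x)\ne0\}}\sum_{\xi\in\Xi}\exp(-6.4\,\pi^2\|\xi-\omega\|^2),
$$
where $\omega$ runs over $\{0,\pm\frac{\theta_*}{2\pi}\}^V$. By Lemma \ref{l:theta}, $S_n(\lambda)\le(1+2\varepsilon)^N\ee^{0.00157N}$. It remains to note that $2\ee^{-6.375}<0.00341$ and $2\ee^{-7.4}<0.00123$.\qed

\section{Large deviations for the recurrent mass}
\label{s:ld}

This section proves Proposition \ref{p:ld}. Let $G$ be the graph obtained from $\z^2$ by merging all sites outside $V$ into one vertex, the sink, and deleting loops. It has $N+1$ vertices, the sink has degree $4n$, and $2n(n-1)$ edges avoid the sink. For $\sigma$ of law $\U$, put
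$$
L:=|\sigma|-2n(n-1).
$$
Merino's theorem \cite{merino} states that $\#\Gamma\cdot\e(y^L)$ is the Tutte polynomial of $G$ at $(1,y)$. In other words,
\begin{equation}\label{merino}
\#\Gamma\cdot\e(y^L)=\sum_J(y-1)^{\#J-N},
\end{equation}
where $J$ runs over the edge sets of connected spanning subgraphs of $G$. In particular, $\#\Gamma$ is the number of spanning trees of $G$. We denote by $T$ a uniform spanning tree of $G$.

\subsection{The lower tail: Short cycles}

For an edge $e\notin T$, let $C_e$ be the cycle in $T\cup\{e\}$. Given a total order on the edges, call $e$ active if it is the smallest edge of $C_e$. By \eqref{merino} and Tutte's expansion \cite{tutte}, the number of active edges has the law of $L$, for every order.

We take the order defined by i.i.d.\ labels, uniform on $[0,1]$ and independent of $T$. For a cycle $C$, let $E_C$ be the event that $\#(T\cap C)\ge\#C-1$; equivalently, $C=C_e$ for some $e\notin T$. On $E_C$, let $W_C$ be the smallest label in $T\cap C$, and put $X_C:=1-0.3\,W_C$. Outside $E_C$, put $X_C:=1$. Given $T$ and the labels of its edges, the edges $e\notin T$ are active independently, with probabilities $W_{C_e}$. Therefore
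\begin{equation}\label{cycles}
\e(0.7^L)=\e\prod_CX_C .
\end{equation}

As $0\le X_C\le1$, we get an upper bound by keeping only two kinds of cycles inside $V$: the unit squares, and the boundaries of $2\times1$ and $1\times2$ rectangles, which we call dominoes. We split them into classes of edge-disjoint cycles and apply H\"older's inequality, as in Janson \cite{janson}. The chessboard colouring splits the squares into two classes. The horizontal dominoes with lower left corner $(i,j)$ are split into four classes according to $i+2j$ modulo $4$, and the vertical ones likewise according to $2i+j$. We give the exponent $r=3$ to each class of squares and $r=24$ to each of the eight classes of dominoes. Note that $\frac23+\frac8{24}=1$.

Consider one class $\mathcal C$, with cycles of length $l\in\{4,6\}$ and exponent $r$. Let $\alpha_l:=1-\e[(1-0.3\,W)^r]$, where $W$ is the minimum of $l-1$ independent uniform variables. Integrating out the labels gives
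$$
\e\prod_{C\in\mathcal C}X_C^r=\e\prod_{C\in\mathcal C}(1-\alpha_l{\bf 1}_{E_C})\le\prod_{C\in\mathcal C}(1-\alpha_l\,\p(E_C)).
$$
The inequality is the negative association of the uniform spanning tree (Feder and Mihail \cite{fm}; see \cite{lp}, Chap.~4): for non-negative decreasing functions of disjoint sets of edges, the mean of the product is at most the product of the means.

The minimum of three uniform variables has first three moments $\frac14$, $\frac1{10}$, $\frac1{20}$. The minimum of five has density $5(1-s)^4$. Hence
\begin{align*}
\alpha_4&=\frac{3\times0.3}4-\frac{3\times0.3^2}{10}+\frac{0.3^3}{20}=0.19935,\\
\alpha_6&\ge1-\int_0^\infty5\,\ee^{-4s}\,\ee^{-7.2s}\dd s>0.5535 .
\end{align*}

It remains to find the limits $p_4$ and $p_6$ of $\p(E_C)$ for squares and dominoes whose distance to the complement of $V$ tends to infinity. These values are known (\cite{mdm,bp}), and we recall the computation. All trees on a given vertex set have the same probability of being contained in $T$, since contracting them yields the same graph. So $\p(E_C)$ is $\#C$ times this probability for any tree on the vertices of $C$.

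By the transfer current theorem (\cite{bp}; see \cite{lp}), the probability that given edges belong to $T$ converges, far from the boundary, to the determinant of the matrix indexed by these edges with entries
$$
Y(xx',zz'):=\tfrac14\,[a(x'-z)+a(x-z')-a(x-z)-a(x'-z')] .
$$
Let $e_0$ be the edge from $(0,0)$ to $(0,1)$, and let $e_{\pm,j}$ be the edge from $(0,j)$ to $(\pm1,j)$. Put $p:=\frac2\pi-\frac12$ and $q:=\frac12-\frac1\pi$. By \eqref{kernel}, in the order $e_0,e_{+,0},e_{+,1},e_{-,0},e_{-,1}$, the matrix is
$$
\begin{pmatrix}
1/2&q&-q&q&-q\\
q&1/2&p&p&0\\
-q&p&1/2&0&p\\
q&p&0&1/2&p\\
-q&0&p&p&1/2
\end{pmatrix}.
$$
The first three edges form a tree on the vertices of a square, and all five form a tree on the vertices of a domino. Thus
\begin{align*}
p_4&=4\,(\tfrac12+p)(\tfrac14-\tfrac p2-2q^2)>0.2945,\\
p_6&=6\cdot\tfrac12\,(\tfrac14-4p^2)(\tfrac14-4q^2)>0.062 .
\end{align*}

There are $(1+o(1))N$ squares and $(2+o(1))N$ dominoes in $V$. Going back to \eqref{cycles}, we obtain
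\begin{align*}
\limsup_{n\to\infty}\frac1N\log\e(0.7^L)
&\le\frac13\log(1-\alpha_4p_4)+\frac2{24}\log(1-\alpha_6p_6)\\
&<-0.0201-0.0029=-0.023 .
\end{align*}
If $|\sigma|\le2.0501N$, then $L\le0.0501N+2n$. Since $0.0501\log(10/7)<0.01787$, Markov's inequality gives the first bound in Proposition \ref{p:ld}.\qed

\subsection{The upper tail: Depth-first search}

We use the following result, which is also recalled in the introduction of \cite{cs}.

\bigskip

\noindent{\bf Theorem B (Mani \cite{mani}).} Let $f_n$ be the number of acyclic sets of edges of the $n\times n$ grid. Then $\lim_{n\to\infty}f_n^{1/n^2}\le3.705603$.

\bigskip

The planar dual of $G$ is the $(n+1)\times(n+1)$ grid. Connected spanning subgraphs of $G$ correspond, by complementation, to acyclic sets of dual edges. So \eqref{merino} gives $\#\Gamma\cdot\e(2^L)=f_{n+1}$, and by \eqref{h},
\begin{equation}\label{at2}
\limsup_{n\to\infty}\frac1N\log\e(2^L)\le\log3.705603-h<0.14361 .
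\end{equation}
We need a bound at $y=1.3$ that is better than the one Jensen's inequality deduces from \eqref{at2}. For this we randomise the expansion of Gessel and Sagan \cite{gs}.

At each vertex of $G$, fix an order on the incident edges. Root all spanning trees at the sink. For a spanning tree $\tau$ and an edge $f\in\tau$ joining a vertex $v$ to a child of $v$, let $B_f$ be the set of edges outside $\tau$ that join $v$ to this child or to one of its descendants. Let $B_f^+$ be the set of edges of $B_f$ that come after $f$ in the order at $v$. The sets $B_f$, $f\in\tau$, are disjoint.

In a connected spanning subgraph $J$, run depth-first search from the sink, trying the edges at each vertex in the given order. We claim that the search tree is $\tau$ if and only if
\begin{equation}\label{dfs}
\tau\subset J\subset\tau\cup\bigcup_{f\in\tau}B_f^+ .
\end{equation}
Suppose that the search tree is $\tau$. Every edge $e\in J\setminus\tau$ joins a vertex $v$ to one of its descendants, so $e\in B_f$ for some $f$. If $e$ came before $f$ at $v$, its other endpoint would have been unvisited when $e$ was tried, and $e$ would belong to $\tau$. Hence $e\in B_f^+$. Conversely, assume \eqref{dfs}. By induction on the steps, the search in $J$ follows the search in $\tau$, because whenever an edge of some $B_f^+$ is tried, both of its endpoints have already been visited. This proves the claim.

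By \eqref{merino} and \eqref{dfs}, $L$ has the law of $\sum_{f\in T}\#B_f^+$, for every choice of the orders. Now choose the orders uniformly at random, independently of each other and of $T$. Given $T$, the variables $\#B_f^+$ are independent, since they depend on orders at different vertices, or on the relative orders of disjoint sets of edges at one vertex. Each $\#B_f^+$ is uniform on $\{0,\ldots,\#B_f\}$. Therefore
$$
\e(y^L)=\e\prod_{f\in T}\varphi_{\#B_f}(y),
\qquad
\varphi_j(y):=\frac{1+y+\cdots+y^j}{j+1}.
$$

If $f$ does not touch the sink, then $\#B_f\le2$: of the four edges at $v$, one is $f$ and one leads to the parent of $v$. The sets $B_f$ with $f$ touching the sink contain at most $4n$ edges in total. With $\kappa:=0.3448$, we have
$$
\varphi_1(1.3)=1.15\le(3/2)^\kappa=\varphi_1(2)^\kappa,
\qquad
\varphi_2(1.3)=1.33\le(7/3)^\kappa=\varphi_2(2)^\kappa .
$$
Since $\varphi_j(2)\ge1$ for all $j$, Jensen's inequality yields
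$$
\e(1.3^L)\le1.3^{4n}\,\e\Big[\Big(\prod_{f\in T}\varphi_{\#B_f}(2)\Big)^{\!\kappa}\,\Big]\le1.3^{4n}\,[\e(2^L)]^\kappa .
$$
By \eqref{at2}, this is at most $\ee^{0.04952N}$ for large $n$. If $|\sigma|\ge2.1999N$, then $L\ge0.1999N$. Since $0.1999\log1.3>0.05244$, Markov's inequality gives the second bound in Proposition \ref{p:ld}. The proof of Theorem \ref{t:box} is complete.\qed

\section{Proofs of Theorems \ref{t:main} and \ref{t:torus}}
\label{s:proofs}

We will use the following observation twice. Suppose that every site of a finite non-empty set $F$ has toppled during a finite sequence of topplings. Let $x\in F$ be the site whose last toppling came first. It has since received a grain from each of its neighbours in $F$, so
\begin{equation}\label{last}
\hbox{$x$ ends with at least $\deg_F(x)$ grains.}
\end{equation}

\medskip

\noindent{\it Proof of Theorem \ref{t:main}: upper bound.} Let $\eta:=\eta_{2.2}$, and suppose that it stabilises with positive probability, hence almost surely. Conservation of density (Fey, Meester and Redig \cite{fmr}) states that an i.i.d.\ configuration of finite mean which stabilises almost surely keeps its mean. So $\e[\eta^\infty(0)]=2.2$.

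Let $\Lambda(x,R):=x+[-R,R]^2$. If $\Lambda(x,R)\subset V$, then $u_{\Lambda(x,R)}\le u_V\le u$. The probability that $u_{\Lambda(x,R)}=u$ at $x$ and its four neighbours does not depend on $x$, and tends to $1$ as $R\to\infty$. On this event, $\eta^V(x)=\eta^\infty(x)$. Both configurations are bounded by $3$, so $\e|\eta^V|=(2.2+o(1))N$.

On the other hand, $|\eta^V|\le M(\eta)\le3N$ by \eqref{sandwich}. Hence \eqref{box+} gives $\e|\eta^V|\le(2.1999+o(1))N$, a contradiction.\qed

\bigskip

\noindent{\it Proof of Theorem \ref{t:main}: lower bound.} Let $\eta:=\eta_{2.05}$, and suppose that it explodes with positive probability, hence almost surely. Let $A:=\{x\in V:\ u_V(x)=0\}$. Since $\p\{u_{\Lambda(0,R)}(0)=0\}\to0$ as $R\to\infty$, we have $\e(\#A)=o(N)$.

The configuration $\rho:=\eta^V+4\cdot{\bf 1}_A$ is allowed. Indeed, a set $F$ which meets $A$ contains a site with at least four grains, and \eqref{last} applies to a set $F$ which does not. By \eqref{sandwich},
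$$
M(\eta+4\cdot{\bf 1}_A)\le|\rho|\le|\eta|+4\,\#A .
$$

Choose $\delta>0$ so small that, for large $n$, the box $V$ has at most $\ee^{N/40000}$ subsets of cardinality at most $\delta N$. With probability tending to $1$, we have both $\#A\le\delta N$ and $|\eta|+4\,\#A\le2.0501N$. Thus, with probability tending to $1$, some set $A'\subset V$ with $\#A'\le\delta N$ satisfies $M(\eta+4\cdot{\bf 1}_{A'})\le2.0501N$. By \eqref{box-} and a union bound, this event has probability at most $\ee^{-N/40000}$, a contradiction.\qed

\bigskip

\noindent{\it Proof of Theorem \ref{t:torus}.} We identify the vertices of the torus with $V$, and write $\Delta_{\rm tor}$ for its Laplacian. Let $\eta$ be a configuration with $|\eta|\le3N$, and let $\sigma$ be obtained from it by finitely many topplings on the torus. Then $|\sigma|=|\eta|$ and $\sigma=\eta-\Delta_{\rm tor}v$ for some $v\in\z^V$. Subtracting a constant, we may assume that $\min v=0$.

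Let $x$ and $x'$ be neighbours on the torus with $v(x)>v(x')$, and let $F:=\{v\ge v(x)\}$. Along every edge leaving $F$ the function $v$ decreases, so
$$
v(x)-v(x')\le\sum_{z\in F}\Delta_{\rm tor}v(z)=\sum_{z\in F}[\eta(z)-\sigma(z)]\le3N .
$$
It follows that $0\le v\le3n^3$. Now $\Delta_{\rm tor}v=\Delta_Vv-b$, where $b(x)$ is the sum of $v$ over the neighbours of $x$ on the torus that are not neighbours of $x$ in $\z^2$. So $\sigma$ is equivalent to $\eta+b$. The vector $b$ is supported on the inner boundary of $V$ and takes values in $\{0,\ldots,6n^3\}$. It therefore belongs to a deterministic set $\mathcal B_n$ of cardinality at most $(6n^3+1)^{4n}=\ee^{o(N)}$.

If $\eta$ stabilises, we take $\sigma$ to be the final configuration. Then \eqref{sandwich} gives $M(\eta+b)\ge|\eta|$ for some $b\in\mathcal B_n$.

If $\eta$ does not stabilise, then in an infinite sequence of topplings every site topples infinitely often, the torus being connected. We stop once all sites have toppled. By \eqref{last}, the resulting configuration $\sigma$ is allowed, and \eqref{sandwich} gives $M(\eta+b)\le|\eta|$ for some $b\in\mathcal B_n$.

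For $\lambda\in\{2.05,\,2.2\}$, the Poisson variable $|\eta_\lambda|$ is within $10^{-4}N$ of $\lambda N$, except with probability exponentially small in $N$. The theorem follows from \eqref{box-}, \eqref{box+} and a union bound over $\mathcal B_n$.\qed

\section{Comments and questions}
\label{s:final}

We end with three directions in which our results are incomplete.

\bigskip

{\bf (a) The true second moment.} Hough, Jerison and Levine \cite{hjl} found that the spectral gap of the sandpile chain on the torus is asymptotic to $\gamma/n^2$, with $\gamma=2.868\ldots$ This suggests that $N^{-1}\log S_n(\lambda)$ is of order $\ee^{-2\gamma\lambda}$. At $\lambda=17/8$, that would be a few hundred times smaller than the rates in Proposition \ref{p:second}.

\begin{problem}\label{pr:second}
Is $\limsup_{n\to\infty}N^{-1}\log S_n(2.05)$ smaller than $10^{-4}$?
\end{problem}

\bigskip

{\bf (b) Concentration around $17/8$.} Section \ref{s:ld} never uses the exact mean of $L$, which is $(\frac18+o(1))N$. Through \eqref{cs}, positive answers to Problem \ref{pr:second} and to the next problem would place $\zeta_c$ within $0.01$ of $17/8$.

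\begin{problem}
Is it true that for $0<s\le1/10$, we have $\U\{|L-N/8|\ge sN\}\le\ee^{-(s^2+o(1))N}$?
\end{problem}

\bigskip

{\bf (c) The density conjecture.} The bound \eqref{cs} discards the phases of the Fourier coefficients of $\mu$. It therefore carries no information on the sign of $\zeta_c-17/8$, which the simulations in \cite{flw} indicate to be positive.

\begin{problem}
Prove that $\zeta_c>17/8$.
\end{problem}

\end{document}
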